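# Exact neighbor correlations in directed acyclic graph auto-regressive (DAGAR) models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DAGAR model is a Gaussian prior for areal data, built from a neighborhood graph, an ordering of its vertices and a parameter $\rho$. Datta, Banerjee, Hodges and Gao proved that it has unit variances and neighbor correlation $\rho$ on suitably ordered trees and on diagonally ordered rectangular grids. We determine all graphs and all orderings for which these identities hold and vertices at distance two have correlation at least $\rho^2$. The answer is a local combinatorial test. The condition at distance two is automatic for three broad classes, but a planar example with 14 vertices shows that it cannot be dropped in general. As consequences, the identities hold on every cube-free median graph under every breadth-first ordering, and a connected pixel domain admits them exactly when it has no holes. Deciding whether a graph has a suitable ordering is NP-hard. On maps of hexagonal cells no ordering is suitable, and the variances can grow exponentially when $\rho>1/2$. We give modified weights that restore both identities, for every $\rho$ and without loss of sparsity, on all triangulated maps whose interior regions have at least six neighbors.

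**Keywords:** Areal data, Directed acyclic graphs, Median graphs, Spatial autoregression, Vertex orderings

## 1 Introduction

Data recorded over counties, districts or pixels are commonly analyzed with one Gaussian random effect per region. The dependence among these effects is described by a graph whose edges join adjacent regions. A prior for the effects is easiest to specify and to report when its parameters are a marginal variance and a correlation between neighbors. The conditional autoregressive model of Besag (1974) does not have such parameters. Its variances change from region to region, and its dependence parameter can be far from the correlations it produces (Wall, 2004).

Datta et al. (2019) introduced the directed acyclic graph autoregressive (DAGAR) model to address this difficulty. The regions are ordered, and each effect is regressed on the effects of its earlier neighbors, with weights depending on one parameter $\rho$. Their Theorem 2 shows that the covariance on a suitably ordered tree is $\rho^{d_{ij}}$, where $d_{ij}$ is the graph distance. Their Theorem 3 shows that a rectangular grid, ordered diagonally from a corner, has unit variances and neighbor correlation $\rho$. For irregular graphs they give numerical evidence only. The model has since been reviewed by Datta (2022) and extended to several diseases by Gao et al. (2022), but we know of no extension of these identities to other graphs.

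Two other lines of work are close to this question. In the interior of a diagonally ordered grid, DAGAR is a first-order unilateral autoregression. Exact Markov behavior along lattice paths is familiar for such fields from Pickard (1980), Tory and Pickard (1992) and Basu and Reinsel (1993). On an arbitrary graph, covariance selection (Dempster, 1972) produces an undirected Markov field with unit variances and a common neighbor correlation, studied by Csikvári and Szegedy (2018). That field generally has no closed form, and its Cholesky factor has nonzero entries outside the edges of the graph.

We replace the tree and grid theorems by a necessary and sufficient condition that applies to every graph and every ordering. The condition, called admissibility, holds exactly when the two identities hold and correlations at distance two are at least $\rho^2$. For pixel and voxel graphs, for distance-preserving orderings, and for orderings with at most three earlier neighbors per vertex, it is equivalent to the two identities alone. We disprove this last equivalence when four earlier neighbors are allowed. The condition yields a large class of irregular graphs on which $\rho$ is exactly interpretable, and it identifies every valid ordering of a grid.

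We then consider maps on which three regions meet at a point. Their graphs contain triangles, and no ordering gives the identities. We measure the failure and show how to remove it on a class of triangulated maps by changing the weights. All proofs are in the Appendix.

## 2 Model

### 2.1 Directed acyclic graph autoregressive models

Let $\mathcal G=(V,E)$ be a finite simple graph, and write $i\sim j$ for adjacency. Given an ordering, we label the vertices $1,\dots,k$ accordingly. The *directed neighbors* of $i$ form the set $N(i)=\{j<i: j\sim i\}$, of size $n_{<i}$. For $0<\rho<1$, put

$$
b(n)=\frac{\rho}{1+(n-1)\rho^2},\qquad \sigma^2(n)=\frac{1-\rho^2}{1+(n-1)\rho^2}.
$$

The DAGAR model is

$$
w_i=b(n_{<i})\sum_{p\in N(i)}w_p+\epsilon_i\qquad(i=1,\dots,k), \tag{1}
$$

where the $\epsilon_i$ are independent centered Gaussian variables with variances $\sigma^2(n_{<i})$. We write $C_{ij}=\operatorname{cov}(w_i,w_j)$. The first $i$ variables follow the DAGAR model on the subgraph $\mathcal G_{\le i}$ induced by $\{1,\dots,i\}$.

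Datta et al. obtain the weights in (1) from an AR(1) working model on the star joining $i$ to $N(i)$. This working model postulates that

$$
C_{ii}=C_{pp}=1,\qquad C_{ip}=\rho,\qquad C_{pq}=\rho^2 \tag{2}
$$

for $p\in N(i)$ and $q\in N(i)\setminus\{p\}$. The joint distribution defined by (1) need not satisfy (2). We call the ordering *calibrated* if, for every $\rho\in(0,1)$, all variances are one and all neighbor correlations are $\rho$. This is the conclusion of the grid theorem. The requirement on the correlations in fact implies the one on the variances (Section A.1).

### 2.2 Anchors and directions

An *anchor* of a vertex $i$ with $n_{<i}\ge2$ is a vertex $a(i)<i$ adjacent to every member of $N(i)$. Suppose that an anchor has been chosen for each such $i$. For adjacent vertices $y$ and $z$, define the *direction of $z$ at $y$* by

$$
\lambda_y(z)=
\begin{cases}
\lambda_y(a(z)) & \text{if } z>y \text{ and } n_{<z}\ge 2,\\
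z & \text{otherwise.}
\end{cases} \tag{3}
$$

In the first case $a(z)$ is a neighbor of $y$ that precedes $z$. Hence the recursion terminates, and $\lambda_y(z)\le z$.

The ordering is *admissible* if anchors can be chosen so that, whenever $n_{<i}\ge2$, the members of $N(i)$ have distinct directions at $a(i)$.

A *turn* is a walk $x,y,z$ of length two. It is *straight* if $\lambda_y(x)\ne\lambda_y(z)$, and a walk is straight if all its turns are straight. For example, take the four-cycle with $N(2)=N(3)=\{1\}$ and $N(4)=\{2,3\}$, so that $a(4)=1$. The turn $2,1,3$ is straight, and $C_{23}=\rho^2$. The turn $1,2,4$ is not straight, and $C_{14}=2\rho^2/(1+\rho^2)$.

Moving a vertex onto its anchor is a version of the folding used to dismantle graphs (Nowakowski and Winkler, 1983). Straight turns are analogous to the legal turns of Bestvina and Handel (1992).

### 2.3 Interpretation of $\rho$

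Our main result places no restriction on the graph or the ordering.

**Theorem 1.** *For any ordered graph, the following are equivalent.*

*(a) The ordering is admissible.*

*(b) The working model (2) holds for every $i$ and every $\rho\in(0,1)$.*

*(c) The ordering is calibrated, and for every $\rho\in(0,1)$, vertices at distance two have correlation at least $\rho^2$.*

*When these conditions hold, every choice of anchors satisfies the definition of admissibility. Moreover, for each $\rho\in(0,1)$ and each walk $x_0,\dots,x_L$,*

$$
C_{x_0x_L}\ge\rho^L,\quad\text{with equality if and only if the walk is straight.} \tag{4}
$$

Since any choice of anchors will do, the conditions can be checked in polynomial time without computing a covariance. If $n_{<i}\le1$ for all $i$, no anchors are needed and every path is straight. Thus (4) contains the tree theorem of Datta et al.

The next result removes the condition at distance two in three settings.

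**Theorem 2.** *Calibration is equivalent to admissibility under any one of the following assumptions.*

*(i) No two vertices have three common neighbors.*

*(ii) For every $i$, any two members of $N(i)$ are within distance two in $\mathcal G_{\le i-1}$.*

*(iii) For every $i$, $n_{<i}\le3$.*

*Under (i), unit variances for all $\rho$ already imply admissibility. Under (ii), unit variances at a single $\rho\in(0,1)$ do so.*

Assumption (i) holds for every subgraph of an integer lattice, in any dimension. Assumption (ii) describes the distance-preserving orderings of Chepoi (1998).

Under (i), a vertex and its anchor cannot share three neighbors, so a calibrated ordering has $n_{<i}\le2$ throughout. In particular, a three-dimensional grid has no calibrated ordering, because the last vertex of any unit cube has at least three directed neighbors.

It is natural to expect that Theorem 2 holds without any assumption. The following construction shows that it does not. Fix integers $r,s,h\ge2$, and take a complete bipartite graph with sides $X$ and $Y$, where $|X|=s$ and $|Y|=h$. At each $x\in X$ attach another complete bipartite graph, with sides $X_x$ and $Y_x$, where $|X_x|=r$, $|Y_x|=h$, $x\in Y_x$, and all other vertices are new. Order these pieces one at a time, beginning with the central piece. In each piece, list one vertex of the $X$-side, then the unlisted vertices of the $Y$-side, and then the rest of the $X$-side. Finally, add a last vertex adjacent to all $rs$ vertices of $\bigcup_x X_x$.

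**Theorem 3.** *This ordering is never admissible. It is calibrated if and only if $h(r-1)=rs-1$. For $(r,s,h)=(2,2,3)$ it is a calibrated ordering, with $n_{<i}\le4$, of a planar graph on 14 vertices that has no admissible ordering.*

The number three in Theorem 2(iii) is therefore best possible.

We next exhibit irregular graphs with many cycles on which the test succeeds. A connected graph is a *median graph* if, for any three vertices, exactly one vertex lies on a shortest path between each two of them. It is *cube-free* if it does not contain the graph of the three-dimensional cube.

**Theorem 4.** *A median graph has a calibrated ordering if and only if it is cube-free. In that case, fix any vertex $o$. Every ordering in which each edge has its end nearer to $o$ listed first is admissible. This includes every breadth-first ordering.*

Cube-free median graphs include trees and Cartesian products of two trees. They also include all *squaregraphs*, the connected plane graphs whose bounded faces are quadrilaterals and whose interior vertices have degree at least four (see Bandelt et al., 2010). Theorem 3 of Datta et al. is the case of a rectangle with $o$ at a corner.

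### 2.4 Impact of ordering

For pixel data, we can list both the domains and the orderings for which the grid theorem is true. In each four-cycle of an ordered graph, call the pair consisting of the last vertex and the opposite vertex the *marked diagonal*.

**Theorem 5.** *Let $\mathcal G$ be a finite connected subgraph of the square lattice.*

*(a) An ordering is calibrated if and only if both of the following hold: each vertex with more than one directed neighbor has exactly two and is the last vertex of a unit square of $\mathcal G$; and each vertex belonging to four unit squares of $\mathcal G$ lies on at least two marked diagonals.*

*(b) A calibrated ordering exists if and only if every bounded face of $\mathcal G$ is a unit square.*

For example, a rectangle may be scanned row by row, with each row traversed in either direction. An outward spiral already fails on the $3\times3$ grid, where the center lies on only one marked diagonal. If one interior pixel is removed from a rectangle, every ordering fails.

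For general graphs, finding a calibrated ordering is harder than checking one.

**Theorem 6.** *Deciding whether a graph has a calibrated ordering is NP-hard. On graphs in which no two vertices have three common neighbors, the problem is NP-complete.*

Unless P = NP, the descriptions of graphs in Theorems 4 and 5(b) thus have no efficiently checkable extension to all graphs. Coudert et al. (2018) proved a related hardness result for distance-preserving orderings.

## 3 Maps with triangles

### 3.1 Size of the error

The next theorem describes the effect of triangles for small $\rho$, and the effect of many directed neighbors for large $\rho$.

**Theorem 7.** *(a) If $\mathcal G$ has $T\ge1$ triangles, no ordering is calibrated. For every ordering, as $\rho\to0$, the average variance is $1+2T\rho^3/k+O(\rho^4)$ and the average neighbor correlation is $\rho+2T\rho^2/|E|+O(\rho^3)$.*

*(b) Let $d\ge2$. The variances are uniformly bounded over all ordered graphs with $\max_i n_{<i}\le d$ if and only if $\rho<1/(d-1)$. In that case they are at most*

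$$
\frac{1+(d-1)\rho^2}{1-(d-1)^2\rho^2}.
$$

*(c) Take the triangular lattice on $\{0,\dots,2m\}^2$, with edge steps $(1,0)$, $(0,1)$ and $(1,1)$, or the grid $\{0,\dots,m\}^3$. Order the vertices by coordinate sum. The last vertex has variance at least*

$$
(3m+1)^{-4}\left(\frac{3\rho}{1+2\rho^2}\right)^{6m},
$$

*which grows exponentially in $m$ for $1/2<\rho<1$.*

The triangular lattice is the neighborhood graph of a map of hexagonal cells. Part (c) agrees with the stability theory of unilateral autoregressions (Basu and Reinsel, 1993): the three interior weights sum to more than one when $\rho>1/2$.

### 3.2 Recalibrated weights

We now keep the directed neighbors but allow arbitrary weights, so that $w_i=b_i^Tw_{N(i)}+\epsilon_i$ with independent Gaussian errors. Let $\Sigma_i$ be the actual covariance matrix of $w_{N(i)}$ in this model. Unit variances and neighbor correlation $\rho$ hold exactly when

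$$
b_i=\rho\,\Sigma_i^{-1}\mathbf 1,\qquad \operatorname{var}(\epsilon_i)=1-\rho\,\mathbf 1^Tb_i. \tag{5}
$$

For a calibrated ordering these are the DAGAR weights. In general, the difficulty is that the variance prescribed by (5) may be negative. We say that (5) is *feasible* if all these variances are positive.

**Theorem 8.** *(a) Let $\mathcal G$ be a connected plane graph whose bounded faces are triangles and whose interior vertices have degree at least six. There is an ordering with $n_{<i}\le3$ for which (5) is feasible, with positive weights, for every $\rho\in(0,1)$.*

*(b) For any ordered graph with $\max_i n_{<i}\le d$, (5) is feasible, with positive weights, whenever $\rho\le1/d$.*

*(c) If $\mathcal G$ has a cycle but none of length less than seven, then (5) is infeasible at $\rho=0.9$ for every ordering.*

Part (a) covers all connected hexagonal maps without holes, as well as irregular maps with larger interior degrees. Its weights are explicit. A single directed neighbor has weight $\rho$. Two directed neighbors are adjacent, and each has weight $\rho/(1+\rho)$. Three directed neighbors form a path $p,m,q$ and have weights

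$$
\alpha,\quad \rho(1-2\alpha),\quad \alpha,\qquad\text{where }\ \alpha=\frac{\rho(1-\rho)}{1+C_{pq}-2\rho^2}. \tag{6}
$$

The Cholesky factor has the same sparsity as in (1). Computing the weights requires only the covariances along the boundary of the part of the map already listed.

## 4 Discussion

The AR(1) working models behind DAGAR are its true local distributions precisely for the admissible orderings. This gives $\rho$ its exact meaning well beyond trees and rectangles. On maps with triangles, DAGAR remains a proper sparse prior, but its parameters lose that meaning. Theorem 7 suggests checking the prior variances before interpreting a large estimate of $\rho$.

Two questions remain. We have not classified the calibrated orderings that are not admissible. They violate all three assumptions of Theorem 2, and Theorem 3 shows that a classification must account for arithmetic relations among the degrees. We also do not know whether the degree assumption in Theorem 8(a) can be removed. Some restriction on the graph is necessary, by Theorem 8(c).

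## Appendix A: Proofs

### A.1 Covariance identities

Fix $i$, write $n=n_{<i}$ and $b=b(n)$, and let $p,q$ range over $N(i)$. We have $b\{1+(n-1)\rho^2\}=\rho$ and $nb\rho+\sigma^2(n)=1$. Hence (1) gives

$$
C_{ij}=b\sum_pC_{pj}\qquad(j<i), \tag{7}
$$

$$
C_{ip}-\rho=b\Big\{C_{pp}-1+\sum_{q\ne p}(C_{pq}-\rho^2)\Big\},\qquad C_{ii}-1=b\sum_p(C_{ip}-\rho). \tag{8}
$$

If the earlier variances are one, (2) therefore holds at $i$ exactly when $C_{pq}=\rho^2$ for all distinct $p,q\in N(i)$.

Suppose that the earlier variances are one and that $w_i$ has correlation $\rho$ with each $w_p$. With $s=C_{ii}^{1/2}$, (8) gives $s^2-1=nb\rho(s-1)$. Since $nb\rho<1$, we obtain $s=1$. By induction, neighbor correlation $\rho$ implies unit variances.

For $j<i$, let $t_{ij}$ count the members of $N(i)$ adjacent to $j$. Let $t_i$ count the edges within $N(i)$. Since $b=\rho+O(\rho^3)$, induction in (7) and (8) gives

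$$
C_{ij}=\rho\,I(i\sim j)+t_{ij}\rho^2+O(\rho^3),\qquad C_{ii}=1+2t_i\rho^3+O(\rho^4), \tag{9}
$$

where $I$ is the indicator function.

### A.2 Proof of Theorem 1

*Admissibility implies (4).* We use induction on $k$, the case $k=1$ being trivial. Let $v=k$. The graph $\mathcal G-v$ is admissible with the same anchors, directions and covariances, so (4) holds there. In particular its variances are one, by (4) for walks of length zero. Distinct members of $N(v)$ are joined by a straight turn through $a(v)$ and so have covariance $\rho^2$. By (8), $C_{vv}=1$. This settles the case $n_{<v}=0$.

Suppose that $N(v)=\{p\}$. We use a second induction, on the length $L\ge1$ of a walk that visits $v$.

- If $v$ occurs in the interior, the walk contains $p,v,p$ and is not straight. Removing these two steps gives $C_{x_0x_L}\ge\rho^{L-2}>\rho^L$.
- If $v$ occurs at both ends and nowhere else, the covariance is $1>\rho^L$. The walk is either $v,p,v$ or contains a closed walk of positive length in $\mathcal G-v$. Such a closed walk is not straight, by (4) in $\mathcal G-v$. So the walk is not straight in either case.
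- If $v$ occurs at only one end, say $x_L=v$, then $C_{x_0v}=\rho C_{x_0p}$. The last turn, if there is one, is straight, because $\lambda_p(v)=v$ and all other directions at $p$ are smaller. The claim follows from (4) for $x_0,\dots,x_{L-1}$.

Now suppose that $n=n_{<v}\ge2$, and let $a=a(v)$. Replacing every occurrence of $v$ by $a$ maps walks in $\mathcal G$ to walks in $\mathcal G-v$. A turn is straight if and only if its image is straight. For turns at $p\in N(v)$, this follows from $\lambda_p(v)=\lambda_p(a)$. A turn $p,v,q$ is straight exactly when $p\ne q$, and by admissibility the same is true of $p,a,q$. Other turns are unchanged. Since $C_{vv}=C_{aa}=1$, this proves (4) for all walks with neither end or both ends at $v$.

It remains to treat a walk $\gamma$ from $x\ne v$ to $v$. Let $L$ be its length and $p$ its penultimate vertex. Deleting the last step gives $C_{xp}\ge\rho^{L-1}$, with equality if $\gamma$ is straight. For $q\in N(v)\setminus\{p\}$, appending $q$ adds a straight turn. Thus $C_{xq}\ge\rho^{L+1}$, with equality if and only if $\gamma$ is straight. By (7),

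$$
C_{xv}\ge b(n)\{\rho^{L-1}+(n-1)\rho^{L+1}\}=\rho^L.
$$

As $n\ge2$, equality holds if and only if $\gamma$ is straight. This proves (4).

*(a) implies (c).* Apply (4) to walks of lengths zero, one and two.

*(c) implies (b).* Distinct members $p,q$ of $N(i)$ are at distance one or two, so $C_{pq}\ge\rho^2$. The first identity in (8) forces equality.

*(b) implies (a).* Suppose inductively that $\mathcal G_{\le i-1}$ is admissible, with anchors chosen arbitrarily, so that (4) holds there. Assume $n_{<i}\ge2$, and let $p$ be the last member of $N(i)$. For every other $q\in N(i)$ we have $C_{pq}\equiv\rho^2$. By (9), some $x_q\in N(p)$ is adjacent to $q$. By (4), the turn $q,x_q,p$ is straight.

If $x_q\ne x_r$ for two such vertices $q$ and $r$, the turn $x_q,p,x_r$ is also straight, because both its ends precede $p$. Then $q,x_q,p,x_r,r$ is a straight walk and $C_{qr}=\rho^4$, contrary to (b). So all the $x_q$ coincide, and this vertex is an anchor of $i$.

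Finally, let $a$ be any anchor of $i$. For distinct $q,r\in N(i)$, the turn $q,a,r$ lies in $\mathcal G_{\le i-1}$ and has $C_{qr}=\rho^2$. It is straight by (4). This completes the induction and shows that every choice of anchors works. ∎

### A.3 Proof of Theorem 2

Admissibility implies calibration by Theorem 1. For the converse, suppose inductively that $\mathcal G_{\le i-1}$ is admissible and that $n_{<i}\ge2$. By (8) and Theorem 1, it suffices to prove $C_{pq}\equiv\rho^2$ for distinct $p,q\in N(i)$. At any $\rho$ for which $C_{ii}=1$, (8) gives

$$
\sum_{p,q\in N(i),\ q<p}(C_{pq}-\rho^2)=0. \tag{10}
$$

Under (ii), (4) shows that each term is nonnegative, and positive if $p\sim q$. Hence all terms vanish, and each pair is joined by a straight turn in $\mathcal G_{\le i-1}$. Straightness does not depend on $\rho$, so the terms vanish for all $\rho$.

Under (i), substitute (9) in (10). The coefficient of $\rho^2$ shows that the numbers $t_{pq}$ have average one. Each is at most one, because $i$ is a further common neighbor of $p$ and $q$. Hence all equal one, and the argument for (ii) applies.

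Under (iii), calibration and (8) give $\sum_{q\ne p}(C_{pq}-\rho^2)=0$ for each $p\in N(i)$. With two or three vertices, these linear equations force every term to vanish. ∎

### A.4 Proof of Theorem 3

Before the last vertex is added, the ordering is admissible. Indeed, in each piece the first vertex of the $X$-side is an anchor for the other vertices of that side, and at this anchor every vertex of the $Y$-side is its own direction. By Theorem 1 and (7), two vertices on the $X$-side of the same piece have covariance

$$
\kappa=h\rho\,b(h)=\frac{h\rho^2}{1+(h-1)\rho^2}.
$$

For $p\in X_x$, the variable $w_p$ is a multiple of $w_x$ plus a combination of the errors at the new vertices of that piece. The multiple is $C_{px}=\rho$. Therefore $C_{pq}=\rho^2\kappa$ when $p\in X_x$, $q\in X_{x'}$ and $x\ne x'$.

Since $\kappa\ne\rho^2$, (2) fails at the last vertex, and the full ordering is not admissible. By (8), it is calibrated exactly when

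$$
\kappa\{r-1+r(s-1)\rho^2\}\equiv(rs-1)\rho^2.
$$

Comparing coefficients gives $h(r-1)=rs-1$ and $hr(s-1)=(h-1)(rs-1)$. These two equations are equivalent.

For $(r,s,h)=(2,2,3)$, write $X=\{x,x'\}$ and let $v$ be the last vertex. The graph is a ring of three complete bipartite graphs, one $K_{2,3}$ and two copies of $K_{2,4}$, joined at $x$, $x'$ and $v$. Each can be drawn with its two joining vertices on the outer face, so the graph is planar.

In an admissible graph, every edge set with even degrees is a sum modulo two of four-cycles. To see this, pair its edges at its last vertex $i$, add the four-cycle $i,p,a(i),q$ for each pair $ip,iq$, and repeat. In our example a cycle around the ring has length at least six, so each four-cycle lies within one of the three parts. A sum of four-cycles therefore meets each part in an edge set with even degrees. A cycle around the ring meets each part in a path, so it is not such a sum. Hence no ordering is admissible. ∎

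### A.5 Proof of Theorem 4

A median graph is bipartite. No two of its vertices have three common neighbors, since those three would have two medians. If it contains a cube, the last vertex of the cube has at least three directed neighbors, so no ordering is calibrated by the remark after Theorem 2.

Assume that the graph is cube-free. We first show that no vertex $y$ has three distinct neighbors $p,q,r$ each two of which have a common neighbor other than $y$. Otherwise, let $p',q',r'$ be such common neighbors for $\{q,r\}$, $\{p,r\}$, $\{p,q\}$. We have $p\not\sim p'$, since $y$ and $p'$ cannot share three neighbors, and likewise $q\not\sim q'$ and $r\not\sim r'$. Thus $p',q',r'$ are distinct and pairwise at distance two. Their median is adjacent to all three, so it differs from $p,q,r$, and it differs from $y$ by bipartiteness. These eight vertices form a cube, a contradiction.

Take an ordering as in the statement. Distinct $p,q\in N(i)$ are equally far from $o$ and at distance two from each other. The median of $o,p,q$ is therefore a directed neighbor of both. The preceding paragraph, with $y=i$, now gives $n_{<i}\le2$. When $N(i)=\{p,q\}$, take this median as the anchor $y=a(i)$.

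If $n_{<p}=1$, then $\lambda_y(p)=p>y$. Otherwise $a(p)\in N(y)$ and $\lambda_y(p)=a(p)<y$. The same holds for $q$. Equal directions would thus require $a(p)=a(q)=r$ for some $r\in N(y)$. Then $p,q$ share the neighbor $i$, while $p,r$ share the other directed neighbor of $p$, and $q,r$ share the other directed neighbor of $q$. This is the excluded configuration. ∎

### A.6 Proof of Theorem 5

We begin with any ordered graph that satisfies Theorem 2(i) and has anchors. Then $n_{<i}\le2$, the anchors are unique, and the four-cycles are exactly the cycles $i,p,a(i),q$ with $N(i)=\{p,q\}$. Their marked diagonals are the pairs $\{i,a(i)\}$.

The *link* of $y$ is the graph on the neighbors of $y$ with an edge $pq$ for each four-cycle containing $p,y,q$ consecutively. Call this edge *marked* if $\{p,q\}$ is the marked diagonal of that cycle. Otherwise the marked diagonal contains $y$.

The marked edges of the link are the pairs $\{z,a(z)\}$ used in (3). They form a forest, since each vertex has at most one marked edge to an earlier vertex. The direction $\lambda_y(z)$ is the first vertex of the tree containing $z$.

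Now consider an unmarked edge. If $y$ is the last vertex of its four-cycle, its ends precede $y$ and have distinct directions. If $y$ is the anchor, distinctness is exactly the admissibility condition. So admissibility says that no unmarked edge joins two vertices of one tree. Equivalently,

$$
\text{every cycle in every link has at least two unmarked edges.} \tag{11}
$$

In the square lattice, the first condition in (a) says that anchors exist. A link contains a cycle only when its vertex belongs to four unit squares, and then it is a single four-cycle. Part (a) follows from (11) and Theorem 2.

For (b), if every bounded face is a unit square, then $\mathcal G$ is a squaregraph and Theorem 4 applies. Conversely, take a calibrated ordering, and let $S$ be the number of unit squares of $\mathcal G$. Exactly $S$ vertices have two directed neighbors, so $|E|=\sum_i n_{<i}\le k-1+S$. By Euler's formula there are $|E|-k+1\le S$ bounded faces. Each unit square is such a face, so there are no others. ∎

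### A.7 Proof of Theorem 6

On the stated class, membership in NP follows from Theorems 1 and 2. We reduce from 3-SAT, assuming that no clause contains complementary literals.

*Construction.* Start with a vertex $o$. For each clause, take a $3\times3$ grid and join its center to $o$. Call the four grid neighbors of the center its *sides*. Assign the three literals of the clause to three of the four corners. This is the base graph.

For each pair of corners carrying complementary literals, fix a shortest path $x_0,\dots,x_6$ between them. This *test path* runs through a corner, side, center, $o$, center, side and corner. Attach 15 *ladders* to it. Each ladder is a new path $y_0,\dots,y_6$ together with the edges $x_ty_t$.

The base graph satisfies Theorem 2(i). Each ladder vertex has one base neighbor, and each base vertex has at most one neighbor in any one ladder. It follows that the whole graph satisfies (i). It therefore suffices to show that an admissible ordering exists exactly when the formula is satisfiable.

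*An admissible ordering gives a satisfying assignment.* Call a corner *selected* if the marked diagonal of its grid square joins it to the center. By (11), each grid has at least two selected corners. Hence each clause has a selected literal. On a test path, the turn from a selected corner through a side to the center is not straight. It remains to show that each test path has at most one turn that is not straight, for then the selected literals are consistent.

The seven vertices of a test path have at most 14 directed neighbors in total. Some ladder on it thus has $x_t<y_t$ for all $t$. Each $y_t$ then has at most one directed neighbor on the path $y_0,\dots,y_6$. So this path is ordered outward from its first vertex $y_u$.

For $t>u$ we have $N(y_t)=\{x_t,y_{t-1}\}$ and $a(y_t)=x_{t-1}$. For $u<t<6$, the admissibility condition for $y_{t+1}$ consequently reads

$$
\lambda_{x_t}(x_{t+1})\ne\lambda_{x_t}(y_t)=\lambda_{x_t}(x_{t-1}). \tag{12}
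$$

The same argument applies for $0<t<u$. Every turn of the test path, except possibly the one at $x_u$, is straight.

*A satisfying assignment gives an admissible ordering.* In each grid, select the corner with no literal and one corner with a true literal. Deleting them from the boundary eight-cycle leaves two paths, each beginning and ending with a side. List $o$ first. For each grid, list its center $c$, then each of the two paths from one end to the other, and then the selected corners.

The first side of each path has one directed neighbor, as does each unselected corner. If $r$ is an unselected corner and $s$ an adjacent side, then $\lambda_s(r)=r$ and $\lambda_s(c)=c$. Each later side has as directed neighbors $c$ and the preceding corner, and has the preceding side as anchor. Its admissibility condition therefore holds. All sides on one path have the first of them as their direction at $c$. A selected corner has anchor $c$ and one directed neighbor on each path, so its condition also holds.

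On a test path, the turns at $o$ and at the two centers are straight. So is the turn next to an unselected corner. At least one end is unselected, so there is an index $u$ such that all turns other than the one at $x_u$ are straight. Append each ladder in order outward from $y_u$. The conditions for $y_{u\pm1}$ hold because $\lambda_{x_u}(y_u)=y_u$ is later than every base vertex. The remaining conditions are (12) and its mirror image. ∎

### A.8 Proof of Theorem 7

Part (a) follows from (9), since $\sum_it_i=T$ and $\sum_{j\in N(i)}t_{ij}=2t_i$.

For (b), note that

$$
1-n^2b(n)^2=\frac{(1-\rho^2)\{1-(n-1)^2\rho^2\}}{\{1+(n-1)\rho^2\}^2}.
$$

Suppose that $\rho<1/(d-1)$, and let $M\ge1$ be the stated bound. For $1\le n\le d$, the displayed quantity is positive, and

$$
\frac{\sigma^2(n)}{1-n^2b(n)^2}=\frac{1+(n-1)\rho^2}{1-(n-1)^2\rho^2}\le M.
$$

If all earlier variances are at most $M$, Cauchy–Schwarz gives $C_{ii}\le n^2b(n)^2M+\sigma^2(n)\le M$ with $n=n_{<i}$. The bound follows by induction.

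If $\rho\ge1/(d-1)$, then $d\,b(d)\ge1$. Take successive layers of $d$ vertices, joining consecutive layers completely. The variance of the sum over a layer increases by at least $d\sigma^2(d)$ at each step, so the variances are unbounded.

For (c), iterating (7) expresses $C_{k1}$ as the sum, over directed paths from $1$ to $k$, of the products of their weights. Each weight is at least $b(3)$. There are $(3m)!/(m!)^3$ paths with $m$ steps of each type. This is the largest of at most $(3m+1)^2$ multinomial coefficients summing to $3^{3m}$. Hence $C_{k1}\ge(3m+1)^{-2}\{3b(3)\}^{3m}$. Since $C_{11}=1$, we have $C_{kk}\ge C_{k1}^2$. ∎

### A.9 Proof of Theorem 8

In this proof, $C$ denotes the covariance under (5).

*(a) The ordering.* We delete vertices one at a time and list them in reverse. While at least two vertices remain, take an end block of the graph, that is, a block containing at most one cut vertex. If it is an edge, delete a leaf on it.

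Otherwise the block is a triangulated disk. No other block lies inside it, since all bounded faces are triangles. With degrees computed in the block, Euler's formula gives

$$
\sum_{v\text{ on the boundary}}(4-\deg v)=6+\sum_{v\text{ interior}}(\deg v-6)\ge6.
$$

Each term on the left is at most two, so at least three boundary vertices have degree two or three. Delete one that is not a cut vertex. All its neighbors now lie on the outer face, so the hypotheses are preserved.

In the resulting ordering, adding a vertex $v$ changes the closed walk around the outer face in one of three ways:

$$
p\ \mapsto\ p,v,p;\qquad p,q\ \mapsto\ p,v,q;\qquad p,m,q\ \mapsto\ p,v,q. \tag{13}
$$

In each case $N(v)$ consists of the vertices on the left.

*The weights.* We maintain unit variances, neighbor correlation $\rho$, positive covariances, and the inequality

$$
C_{xz}C_{yt}\le C_{xy}C_{zt}. \tag{14}
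$$

Here $x,y,z,t$ are any four terms of the outer walk in cyclic order, with cyclically consecutive positions allowed to coincide. This is the condition of Kalmanson (1975) for $-\log C$. It holds for a single vertex, and it is preserved when a term of the cyclic sequence is repeated or deleted. We may thus treat the first case of (13) as an insertion between two copies of $p$, with $q=p$.

In all three cases $C_{pq}\ge\rho^2$. In the first two, $C_{pq}$ equals $1$ or $\rho$. In the third, apply (14) to $m,m,q,p$. Consequently (6) gives $0<\alpha\le\rho/(1+\rho)<1/2$.

Direct substitution shows that the weights listed after Theorem 8 solve $\Sigma_vb_v=\rho\mathbf 1$. They are positive and have sum less than one. Thus the error variance in (5) is positive, $C_{vv}=1$, and $w_v$ has covariance $\rho$ with its directed neighbors. All new covariances are positive.

It remains to check (14) for quadruples containing $v$. If $v$ occurs once, replace it by each of the terms on the left of (13). Each replacement is a quadruple in cyclic order on the old walk. Summing these inequalities with the weights $b_v$ gives (14).

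If $v$ occurs at least three times, or if $y=z=v$ or $t=x=v$, the two sides are equal. By symmetry, the remaining case is $x=y=v$ with $z,t\ne v$. The case of one occurrence, applied to $v,q,z,t$ and to $p,v,q,t$, gives

$$
C_{vz}C_{qt}\le\rho\,C_{zt},\qquad C_{pq}C_{vt}\le\rho\,C_{qt}.
$$

Multiply these inequalities, cancel $C_{qt}>0$, and use $C_{pq}\ge\rho^2$. The result is $C_{vz}C_{vt}\le C_{zt}$, as required.

*(b)* We maintain unit variances and off-diagonal covariances in $[0,\rho]$. For $n_{<i}\ge1$, write $\Sigma_i=I+R$. The matrix $R$ is entrywise nonnegative, with row sums at most $(d-1)\rho<1$. Therefore

$$
b_i=\rho\,(I+R^2+R^4+\cdots)(I-R)\mathbf 1
$$

has positive entries. Also $b_i=\rho\mathbf 1-Rb_i\le\rho\mathbf 1$, so the weights sum to at most one. The error variance is at least $1-\rho$. The new covariances equal $\rho$ on edges and lie in $[0,\rho]$ elsewhere.

*(c)* Suppose that (5) is feasible. Since the graph has a cycle, there is a first vertex $v$ with two distinct directed neighbors $p$ and $q$. The earlier vertices induce a forest, on which (5) agrees with (1). The vertices $p$ and $q$ lie in different components of this forest or are at distance at least five in it. Hence $C_{pq}\le\rho^5$. Cauchy–Schwarz gives

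$$
4\rho^2=\operatorname{cov}(w_v,w_p+w_q)^2\le2+2\rho^5,
$$

which is false at $\rho=0.9$. ∎
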